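\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Splitting methods and uniqueness for superprocesses\\ with interacting motion and branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniqueness in law for superprocesses on $\R^d$ whose diffusion matrix, drift, growth rate and branching rate all depend on the state of the population. The result holds in every dimension, for every finite initial measure and without any smallness condition. It covers nondegenerate coefficients which are analytic, or Gevrey of order less than $3/2$, as functions of smoothed densities. The proof splits the Kolmogorov equation on the space of measures into motion and branching, and follows complex Laplace functionals through the two steps. As a consequence, the limit points of the locally regulated populations of Etheridge, Kurtz, Letter, Ralph and Tsui are unique for such coefficients.
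\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This paper concerns superprocesses in which the population acts both on the way individuals move and on the rate at which they reproduce. Such a process $(X_t)$ takes its values in the set $\M$ of finite measures on $\R^d$. It is described by a martingale problem: for every test function $\phi$,
\begin{equation}\label{MP}
\left\{\begin{array}{l}
\displaystyle M_t(\phi):=\la X_t,\phi\ra-\la X_0,\phi\ra-\int_0^t\big\la X_s,A_{X_s}\phi+b(\cdot,X_s)\phi\big\ra\,ds\\[2mm]
\displaystyle\text{is a continuous local martingale, and }\ [M(\phi)]_t=2\int_0^t\big\la X_s,\gamma(\cdot,X_s)\phi^2\big\ra\,ds.
\end{array}\right.
\end{equation}
The operator
\[
A_\mu\phi(x)=\Tr\big(a(x,\mu)D^2\phi(x)\big)+\beta(x,\mu)\cdot D\phi(x)
\]
generates the motion of an individual when the population is in the state $\mu$. The function $b$ is the net growth rate, and the branching rate $\gamma$ measures the strength of the demographic noise. In population models these coefficients are functions of a smoothed density $\rho*\mu(x)$.

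Without interaction, $X$ is a Dawson--Watanabe process. If, say, $A_\mu=A$, $b=0$ and $\gamma=1$, its law is determined by the identity $\E[e^{-\la X_t,v\ra}]=\E[e^{-\la X_0,v_t\ra}]$, where $v_t$ solves the log-Laplace equation
\begin{equation}\label{LL}
\partial_tv_t=Av_t-v_t^2,\qquad v_0=v.
\end{equation}
This identity expresses the independence of subpopulations, and it is lost when they interact. Solutions of interacting problems can still be built by compactness, as was done by M\'el\'eard and Roelly \cite{MR}, or from the Brownian snake \cite{DD}. More recently, Etheridge, Kurtz, Letter, Ralph and Tsui \cite{EKLRT} derived \eqref{MP} for the limit points of locally regulated populations. In their model $a$ and $\gamma$ are both proportional to a density dependent birth rate, so that the two interactions come together.

Uniqueness is much less understood. An interaction in $b$ is removed by Dawson's Girsanov theorem \cite{Da}. An interaction in $a$ and $\beta$, with constant $\gamma$, was treated by Perkins \cite{Pe92,Pe02} for Lipschitz coefficients; see also Donnelly and Kurtz \cite{DK}. These approaches first fix the genealogy and then move the individuals along it. This is no longer possible when the genealogy depends on the positions through $\gamma$, and uniqueness for the general problem is left open in \cite[Section V.1]{Pe02} (see also \cite{WYZ}). Interacting branching rates have been handled on finite or countable state spaces \cite{ABBP,BP}, and there is a related perturbation result for Fleming--Viot operators \cite{DM}. On the real line, Ji, Xiong and Yang \cite{JXY} treat rates which are constant on the cells of a finite partition, and Li, Xiong and Yang \cite{LXY} treat rates which depend on the pointwise density. In these two works the motion is a fixed Brownian motion. We know of no uniqueness result in which a spatially varying branching rate and the diffusion matrix both depend on the population.

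Our aim is to prove such a result (Theorem \ref{main}). The method comes from mean field games. Cardaliaguet, Cirant and Porretta \cite{CCP} solve a second order equation on the space of measures by alternating a first order equation, solved by characteristics, with a linear second order equation which has an explicit solution. Their main point is to find bounds that each step degrades at most linearly in time. The Kolmogorov equation of \eqref{MP} has the same two parts. If we freeze the coefficients and normalize $\gamma$ to $1$, they are
\[
\partial_tU=\int_{\R^d}A\frac{\delta U}{\delta\mu}(\mu,\cdot)(x)\,\mu(dx)
\qquad\text{and}\qquad
\partial_tU=\int_{\R^d}\frac{\delta^2U}{\delta\mu^2}(\mu,x,x)\,\mu(dx).
\]
Both preserve the exponentials $U(\mu)=e^{-\la\mu,v\ra}$. Over a time $h$, the first one replaces $v$ by $S_hv:=e^{hA}v$, and the second one replaces $v$ by $R_hv:=v/(1+hv)$. We let $v$ be \emph{complex}, and we construct convex sets $\Cc(L,\ell)$ of such functions for which
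\begin{equation}\label{step}
S_hR_h\,\Cc(L,\ell)\subset\Cc\big(L+\tfrac54h,\ \ell+\tfrac1{10}h\big).
\end{equation}
The Trotter formula then gives the same linear evolution for \eqref{LL}.

We restore the interaction by the perturbation and localization scheme of Stroock and Varadhan \cite{SV}. We expand the coefficients in Fourier modes of $\mu$, as in the Wiener algebra or in Barron's spaces \cite{Ba}. Multiplication by a mode only shifts $v$. The remaining factor $\la\mu,w\ra$, with $w$ of the form $\psi v^2$ or $\psi D^2v$, is a derivative with respect to $v$. We estimate it by Cauchy's formula, with a weight of the kind used by Nagumo \cite{Na} for the Cauchy--Kovalevskaya theorem.

The main difficulty comes from the diffusion matrix. Cauchy's formula in the direction $D^2v$ amounts to using a complex diffusion coefficient, and this destroys the essential condition $\Rea v\ge0$. The sets $\Cc(L,\ell)$ prevent this by keeping the oscillations of $v$, at every small scale, much smaller than $\Rea v$. The splitting is what makes their invariance tractable. The branching step is a pointwise contraction of the hyperbolic half-plane, while the motion step only shifts the scale at which the oscillations are measured.

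Let us also say what we do not prove. Our coefficients are nondegenerate, they depend on the population through smooth test functions, and this dependence is of Gevrey class. The usual analytic demographic laws are covered. We do not know whether Lipschitz, or even $C^\infty$, dependence is enough for the full problem.

Section \ref{sec.not} contains the notation and the assumptions. The main theorem and its application to the model of \cite{EKLRT} are stated and proved in Section \ref{sec.MP}. The proof uses estimates on \eqref{LL} which are postponed to Section \ref{sec.LL}. Two facts about functions on $\M$ are proved in the appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and assumptions}\label{sec.not}

\subsection{Notation}

The set $\M$ carries the topology of weak convergence, for which it is a Polish space. We write $\la\mu,\phi\ra=\int\phi\,d\mu$, $|\mu|=\la\mu,1\ra$ and $\M_M=\{\mu:|\mu|\le M\}$. The space $C^n_b$ consists of the functions on $\R^d$ with bounded continuous derivatives up to order $n$, and $\|\phi\|_n=\sum_{j\le n}\|D^j\phi\|_\infty$. For a bounded continuous $v$ with $\Rea v\ge0$ and a finite signed measure $Q$ on $\M$, we set
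\[
e_v(\mu)=e^{-\la\mu,v\ra},\qquad \widehat Q(v)=\int_\M e_v(\mu)\,Q(d\mu).
\]
A function is Gevrey of order $s$ if its derivatives $\partial^\alpha$ are bounded by $C^{1+|\alpha|}(\alpha!)^s$ on each compact set. For $s>1$ there are cutoff functions of this class. A compactly supported function of this class has a Fourier transform which is $O(e^{-c|\xi|^{1/s}})$.

\subsection{Functions on the space of measures}

\begin{Definition}\label{def.G}
A \emph{representation} of a map $f:\R^d\times\M\to\mathbb C$ on a subset of $\M$ is an identity
\begin{equation}\label{rep}
f(x,\mu)=\int_\Omega\psi_\omega(x)\,e^{i\la\mu,\varphi_\omega\ra}\,\nu(d\omega),
\end{equation}
valid for all $x$ and all $\mu$ in this subset. Here $\nu$ is a finite measure, $\psi$ and $\varphi$ are measurable in $(\omega,x)$, $\psi_\omega\in C^2_b$ satisfies $\|\psi_\omega\|_2\le1$, $\varphi_\omega\in C^1_b$ is real valued, and
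\begin{equation}\label{gev}
\int_\Omega\exp\big(\Lambda\|\varphi_\omega\|_1^{2/3}\big)\,\nu(d\omega)<\infty\qquad\text{for every }\Lambda>0.
\end{equation}
The \emph{mass} of the representation is $\nu(\Omega)$. We write $f\in\G$ if $f$ has a representation on each $\M_M$ and $f(\cdot,\mu)\in C_b^\infty$ for each $\mu$.
\end{Definition}

Elements of $\G$ are jointly continuous, and bounded on each $\R^d\times\M_M$. The set $\G$ is an algebra, because $r\mapsto r^{2/3}$ is subadditive. It is stable under the substitution $\mu\mapsto\gamma_0\mu$ if $\gamma_0\in C_b^\infty$ is positive. It contains the maps met in applications:

\begin{Proposition}\label{prop.ex}
Let $\Phi:\R^d\times\R^n\to\R$ be smooth. Assume that there is $s<3/2$ such that, for every $j$ and $R$ and some $C=C(j,R)$,
\begin{equation}\label{Phi}
|D_x^j\partial_z^\alpha\Phi(x,z)|\le C^{1+|\alpha|}(\alpha!)^s\qquad\text{for all }\alpha,\ x\in\R^d,\ |z|\le R.
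\end{equation}
Then the following maps belong to $\G$:
\begin{itemize}
\item[(i)] $\Phi(x,\la\mu,\phi_1\ra,\dots,\la\mu,\phi_n\ra)$, where $\phi_1,\dots,\phi_n\in C^1_b$ are real;
\item[(ii)] $\Phi(x,K_1\mu(x),\dots,K_n\mu(x))$, where $K_l\mu(x)=\int K_l(x,y)\mu(dy)$, the real kernels $K_l$ are smooth, and each of them and each of their derivatives is $O((1+|x-y|)^{-d-1})$.
\end{itemize}
\end{Proposition}

In particular $\G$ contains $\Phi(\rho*\mu(x))$ for every Schwartz function $\rho\ge0$ and every $\Phi$ which is real analytic near $[0,\infty)$: it suffices to cut $\Phi$ off on the negative half-line. The next lemma is a version of Wiener's local lemma. Both statements are proved in the appendix.

\begin{Lemma}\label{lem.freeze}
Let $f\in\G$ be real valued, $\mu_0\in\M$ and $\epsilon>0$. There is a real valued map $f_1$, with a representation on the whole of $\M$ of mass at most $\epsilon$, such that $f(x,\mu)=f(x,\mu_0)+f_1(x,\mu)$ for all $x$ and all $\mu$ in a neighborhood of $\mu_0$.
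\end{Lemma}

\subsection{Assumptions on the data}\label{sub.hyp}

The coefficients are real valued and the matrix $a$ is symmetric. We assume that:
\begin{itemize}
\item[(H1)] the entries of $a$, $\beta$ and $\gamma$ belong to $\G$;
\item[(H2)] for each $M$ there is $c_M>0$ such that $a\ge c_MI_d$ and $\gamma\ge c_M$ on $\R^d\times\M_M$;
\item[(H3)] $b$ is Borel measurable, and bounded on each $\R^d\times\M_M$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The interacting martingale problem}\label{sec.MP}

\begin{Definition}
A solution of $\MP(a,\beta,b,\gamma)$ is a continuous adapted $\M$-valued process such that \eqref{MP} holds for every real $\phi\in C_b^\infty$. The problem is well posed if, for every law of $X_0$, there is a solution and its law is unique. The problem stopped in an open set $O\subset\M$ is obtained by stopping $X$ and \eqref{MP} when $X$ leaves $O$.
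\end{Definition}

\begin{Theorem}\label{main}
Let $d\ge1$ and assume (H1)--(H3). Then any two solutions of $\MP(a,\beta,b,\gamma)$ with the same initial law have the same law. If moreover $b$ is bounded from above, the problem is well posed.
\end{Theorem}

We prove the theorem in Subsection \ref{sub.proof}, after treating existence and the case of nearly frozen coefficients.

\subsection{Classical tools}

We use the following facts, for Borel coefficients which are bounded on each $\R^d\times\M_M$. The first four are Theorems 4.4.2, 4.6.1, 4.6.2 and 4.6.3 of \cite{EK}.
\begin{itemize}
\item[(F1)] If any two solutions with the same initial law have the same one-dimensional marginals, then they have the same law.
\item[(F2)] If the problem is well posed, then so is the problem stopped in any open set.
\item[(F3)] If there is a solution for every initial law, and $\M$ is covered by countably many open sets in which the stopped problem has at most one solution for every initial law, then the problem is well posed.
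\item[(F4)] Suppose that, for a given initial law, the problems stopped in increasing open sets $O_n$ have unique solutions, and that their exit times tend to infinity in probability. Then the unstopped problem has a unique solution.
\item[(F5)] Suppose that $\inf\gamma>0$ and that $b$ vanishes outside some $\R^d\times\M_M$. Then, for each initial law, the laws solving $\MP(a,\beta,b,\gamma)$ are in bijection with those solving $\MP(a,\beta,0,\gamma)$.
\end{itemize}
To apply the theorems of \cite{EK}, let the generator act on the maps $U(\mu)=\Phi(|\mu|,\la\mu,\phi\ra)$ with $\Phi\in C_c^\infty(\R^2)$; the result is bounded. For continuous processes, It\^o's formula shows that the two formulations are equivalent. Moreover, a c\`adl\`ag solution is continuous. Indeed, applying the generator to powers of $U$ gives $\E|U(X_t)-U(X_s)|^4\le C|t-s|^2$.

Fact (F5) is Dawson's Girsanov theorem \cite{Da}, \cite[Section IV.1]{Pe02}. The density is the stochastic exponential of $\iint\frac b{2\gamma}\,dM$, where $M$ is the martingale measure of $X$. The bracket of this integral is at most $Ct$, so that Novikov's condition holds in both directions.

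\subsection{Existence of a solution}

\begin{Lemma}\label{lem.exist}
Let $a\ge0$, $\beta$ and $\gamma$ be bounded and continuous, with $\inf\gamma>0$. Then $\MP(a,\beta,0,\gamma)$ has a solution for every initial law.
\end{Lemma}

\begin{proof}
By conditioning, we may assume that $|X_0|$ is bounded. Let $X^h$ jump at rate $1/h$ from $\mu$ to the measure $\mu'$ obtained by one branching step and one motion step:
\[
\mu'=\sum_jh\gamma(x_j,\mu)\,\mathbf e_j\,\delta_{y_j}.
\]
Here $(x_j)$ is a Poisson process of intensity $\mu(dx)/(h\gamma(x,\mu))$, the $\mathbf e_j$ are standard exponential variables, and $y_j$ is Gaussian with mean $x_j+h\beta(x_j,\mu)$ and covariance $2ha(x_j,\mu)$, all conditionally independent. If $P_h$ denotes this Gaussian kernel, the $j$-th cumulant of $\la\mu',\phi\ra$ is $j!\,h^{j-1}\la\mu,\gamma^{j-1}P_h(\phi^j)\ra$. So, for $\phi\in C^\infty_b$, the increment $\Delta=\la\mu'-\mu,\phi\ra$ satisfies
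\[
\frac{\E\Delta}h=\la\mu,A_\mu\phi\ra+O(\sqrt h\,|\mu|),\qquad
\frac{\E\Delta^2}h=2\la\mu,\gamma\phi^2\ra+O\big(h(1+|\mu|)^2\big),
\]
and $h^{-1}\E\Delta^4=O(h(1+|\mu|)^4)$. The mass $|X^h|$ is a martingale whose fourth moments are bounded on bounded time intervals, uniformly in $h$. Hence $\la X^h,\phi\ra$ is tight by Aldous' criterion, and its limit points are continuous.

Next let $\phi_n=\phi(\cdot/n)$, where $0\le\phi\le1$ is smooth, vanishes near $0$ and equals $1$ outside the unit ball. Then $|P_h\phi_n-\phi_n|\le Ch/n$, so that $\la X^h_t,\phi_n\ra+C(T-t)|X^h_t|/n$ is a nonnegative supermartingale on $[0,T]$. Its initial expectation tends to $0$ as $n\to\infty$, which gives compact containment. By Jakubowski's criterion \cite{Ja}, $(X^h)$ is tight. The maps $\mu\mapsto\la\mu,A_\mu\phi\ra$ and $\mu\mapsto\la\mu,\gamma(\cdot,\mu)\phi^2\ra$ are continuous, so the moment bounds show that every limit point solves \eqref{MP}.
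\end{proof}

\subsection{Uniqueness for nearly frozen coefficients}

We fix a uniformly elliptic operator $A=\Tr(a_0D^2)+\beta_0\cdot D$ with coefficients in $C_b^\infty$. For $L,\ell>0$ and $t\ge0$ we write
\[
L_t=L+\tfrac54t,\qquad\ell_t=\ell+\tfrac1{10}t.
\]
The next statement collects the estimates of Section \ref{sec.LL}.

\begin{Proposition}\label{prop.key}
There are positive constants $L_*<1$, $c_*$, $C_*$, depending only on $A$, and sets $\Cc(L,\ell)$, for $0<L\le L_*$ and $\ell>0$, with the following properties. The set $\Cc(L,\ell)$ is empty if $\ell>L/2$, and its elements are bounded Lipschitz functions with $\Rea v\ge1/(2L)$. Let $v\in\Cc(L,\ell)$.
\begin{itemize}
\item[(i)] Equation \eqref{LL} has a solution as long as $L_t\le L_*$. It is continuous in the uniform norm and smooth for $t>0$, with $\|v_t\|_2=O(t^{-1/2})$, and $v_t\in\Cc(L_t,\ell_t)$.
\item[(ii)] Let $t>0$, $L_t\le L_*$ and $\|\psi\|_2\le1$. Let $w=\psi v_t^2$, or $w=\psi\,\partial^\alpha v_t$ with $|\alpha|\in\{1,2\}$. Then
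\[
v_t+\zeta w\in\Cc(L_t,t/100)\qquad\text{for all }\zeta\in\mathbb C\text{ with }|\zeta|\le c_*t^{3/4}\ell_t^{1/4}.
\]
\item[(iii)] Let $k=\kappa+i\varphi$, where $\kappa>0$ is a constant and $\varphi\in C_b^1$ is real. Set $L'=\min(L,2/\kappa)$ and $\ell^k=\kappa/(2\|k\|_\infty^2)$. If $C_*\|D\varphi\|_\infty\sqrt{L'}\le\kappa$, then
\[
v+k\in\Cc\big(L',(1/\ell+1/\ell^k)^{-1}\big).
\]
If in addition $L'=2/\kappa$, then $k\in\Cc(L',\ell^k)$.
\end{itemize}
\end{Proposition}

\begin{Proposition}\label{prop.loc}
Let $\chi\in C_c^\infty(\R)$ be real. There is $\epsilon_0>0$, depending only on $A$ and $\chi$, with the following property. Let
\[
a=a_0+\chi(|\mu|)a_1,\qquad\beta=\beta_0+\chi(|\mu|)\beta_1,\qquad\gamma=1+\chi(|\mu|)\gamma_1,
\]
where $a_1$ is symmetric and the entries of $a_1$, $\beta_1$, $\gamma_1$ are real and have representations on $\M$ of total mass at most $\epsilon_0$. Then $\MP(a,\beta,0,\gamma)$ is well posed.
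\end{Proposition}

\begin{proof}
For small $\epsilon_0$ we have $a\ge0$ and $\gamma\ge1/2$, and existence follows from Lemma \ref{lem.exist}. Let $X^1$, $X^2$ be solutions with the same initial law, and let $Q_r$ be the difference of the laws of $X^1_r$ and $X^2_r$. For some $L_0\le L_*$ to be chosen below, we set
\[
Z=\sup\Big\{\ell^{1/8}\,|\widehat Q_r(v)|\ :\ r\ge0,\ L_r\le L_0,\ v\in\Cc(L,\ell)\Big\}.
\]
This quantity is finite, since $\ell<1$ and $|\widehat Q_r(v)|\le2$. We claim that $Z=0$.

\emph{Step 1: Duhamel's formula.} Fix $r$, $L$, $\ell$ and $v$ as in the definition of $Z$. We apply It\^o's formula to $s\mapsto e_{v_{r-s}}(X^j_s)$ on $[0,r-\delta]$ and let $\delta\to0$. By Proposition \ref{prop.key}(i) the process is bounded and its drift is $O((r-s)^{-1/2})$, so we may take expectations. As $Q_0=0$, we get
\begin{equation}\label{duh}
\widehat Q_r(v)=\int_0^r\!\!\int_\M\big\la\mu,(\gamma(\cdot,\mu)-1)v_t^2-(A_\mu-A)v_t\big\ra\,e_{v_t}(\mu)\,Q_{r-t}(d\mu)\,dt.
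\end{equation}
Let $(\Omega,\nu)$ be the disjoint union of the given representations. Then
\begin{equation}\label{pert}
(\gamma(\cdot,\mu)-1)v_t^2-(A_\mu-A)v_t=\int_\Omega w_{\omega,t}\;\chi(|\mu|)\,e^{i\la\mu,\varphi_\omega\ra}\,\nu(d\omega),
\end{equation}
where each $w_{\omega,t}$ has one of the forms allowed in Proposition \ref{prop.key}(ii).

\emph{Step 2: giving a real part to the frequencies.} Set $D_\omega=C_*\|D\varphi_\omega\|_\infty$ and
\[
\kappa_\omega=1+\min\big\{D_\omega\sqrt{L_0},\ (2D_\omega^2)^{1/3}\big\}.
\]
Then $D_\omega\sqrt{\min(L_0,2/\kappa_\omega)}\le\kappa_\omega$, which is the condition in Proposition \ref{prop.key}(iii). By Fourier inversion, $e^{\kappa_\omega s}\chi(s)=\int_\R\sigma_\omega(\xi)e^{-i\xi s}d\xi$ with $|\sigma_\omega(\xi)|\le e^{C_\chi\kappa_\omega}(1+\xi^2)^{-1}$. Therefore
\begin{equation}\label{floor}
\chi(|\mu|)\,e^{i\la\mu,\varphi_\omega\ra}=\int_\R\sigma_\omega(\xi)\,e_k(\mu)\,d\xi,\qquad k=k(\omega,\xi):=\kappa_\omega+i(\xi-\varphi_\omega).
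\end{equation}
Let
\[
\Xi(L_0)=\int_\Omega\int_\R|\sigma_\omega(\xi)|\,\big(1+L_0/\ell^k\big)^{1/8}\,d\xi\,\nu(d\omega).
\]
We have $1/\ell^k\le2\kappa_\omega+2(|\xi|+\|\varphi_\omega\|_\infty)^2$ and $\kappa_\omega\le1+C\|\varphi_\omega\|_1^{2/3}$. Moreover $\kappa_\omega\to1$ as $L_0\to0$. So \eqref{gev} and dominated convergence give
\begin{equation}\label{Xi}
\limsup_{L_0\to0}\,\Xi(L_0)\le\pi e^{C_\chi}\epsilon_0.
\end{equation}

\emph{Step 3: Cauchy's estimate.} Fix $t\in(0,r)$, $\omega$ and $\xi$, and write $w=w_{\omega,t}$. Let $|\zeta|\le c_*t^{3/4}\ell_t^{1/4}$. By Proposition \ref{prop.key}(ii) and (iii),
\[
v_t+\zeta w+k\in\Cc(L',\ell'),\qquad L'\le L_t,\qquad\frac1{\ell'}=\frac{100}t+\frac1{\ell^k}\le\frac{100}t\Big(1+\frac{L_0}{\ell^k}\Big).
\]
Since $L'+\frac54(r-t)\le L_r\le L_0$, the definition of $Z$ gives $|\widehat Q_{r-t}(v_t+\zeta w+k)|\le Z(\ell')^{-1/8}$. The left-hand side is the modulus of a holomorphic function of $\zeta$. Estimating the derivative of this function at $0$, we find
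\[
\Big|\int_\M\la\mu,w\ra\,e_{v_t+k}(\mu)\,Q_{r-t}(d\mu)\Big|\le CZ\,t^{-7/8}\ell_t^{-1/4}\big(1+L_0/\ell^k\big)^{1/8}.
\]
We insert \eqref{pert} and \eqref{floor} into \eqref{duh}; all the integrals converge absolutely. This yields
\[
|\widehat Q_r(v)|\le CZ\,\Xi(L_0)\int_0^\infty t^{-7/8}(\ell+t/10)^{-1/4}dt=C'Z\,\Xi(L_0)\,\ell^{-1/8},
\]
where $C'$ depends only on $A$. We choose $\epsilon_0$ so that $C'\pi e^{C_\chi}\epsilon_0<1$. By \eqref{Xi} we can then choose $L_0$ so that $C'\Xi(L_0)<1$, and $Z=0$ follows.

\emph{Step 4: conclusion.} Let $r\le2L_0/5$, $\kappa=4/L_0$, and let $\varphi\in C_b^1$ be real. For small real $\lambda$, the function $k=\kappa+i\lambda\varphi$ belongs to $\Cc(L_0/2,\ell^k)$. Hence $\widehat Q_r(\kappa+i\lambda\varphi)=0$. This expression is analytic in $\lambda$ in a strip around the real axis, so it vanishes for every real $\lambda$. Thus the signed measure $e^{-\kappa|\mu|}Q_r(d\mu)$ has a zero characteristic functional, and $Q_r=0$.

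The time $L_0$ does not depend on the initial law. Repeating the argument for the shifted processes gives $Q_r=0$ for all $r$, and we conclude by (F1).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sub.proof}

\emph{Step 1: local uniqueness.} Let $\mu_0\in\M$. We show that the problem stopped in some neighborhood of $\mu_0$ has at most one solution for each initial law.

Set $\gamma_0=\gamma(\cdot,\mu_0)$. This function is in $C_b^\infty$ and is bounded away from $0$. Testing \eqref{MP} with $\phi/\gamma_0$, we see that $Y=X/\gamma_0$ solves the problem with coefficients
\[
a,\qquad\beta+2\gamma_0\,a\,D(1/\gamma_0),\qquad b+\gamma_0A_\mu(1/\gamma_0),\qquad\gamma/\gamma_0,
\]
evaluated at $\mu=\gamma_0Y$, and conversely. These coefficients satisfy (H1)--(H3). So we may assume that $\gamma(\cdot,\mu_0)=1$.

Let $A=A_{\mu_0}$ and $M=|\mu_0|+1$, and let $\chi\in C_c^\infty(\R)$ be equal to $1$ on $[0,M]$. Let $\epsilon_0$ be given by Proposition \ref{prop.loc}. By Lemma \ref{lem.freeze}, $(a,\beta,\gamma)$ coincides near $\mu_0$ with a triple $(\tilde a,\tilde\beta,\tilde\gamma)$ to which this proposition applies. By (F5), the problem $\MP(\tilde a,\tilde\beta,b\mathbf 1_{\M_M},\tilde\gamma)$ is well posed. Its coefficients are those of our problem near $\mu_0$, so the claim follows from (F2).

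\emph{Step 2: truncated problems.} Let $\chi_n:\R\to[0,1]$ be a Gevrey cutoff of order $4/3$, equal to $1$ on $[0,n]$. By Proposition \ref{prop.ex}(i), the coefficients
\[
\chi_n(|\mu|)\,(a,\beta,b,\gamma)+\big(1-\chi_n(|\mu|)\big)\,(I_d,0,0,1)
\]
satisfy (H1)--(H3). They are bounded, and the branching rate is bounded away from $0$. The corresponding problem has solutions by Lemma \ref{lem.exist} and (F5). It is therefore well posed, by Step 1, the Lindel\"of property of $\M$ and (F3). By (F2), the original problem stopped in $O_n=\{|\mu|<n\}$ is well posed.

\emph{Step 3: conclusion.} For any solution, the exit times from $O_n$ tend to infinity, by continuity of the paths. So Step 2 determines its law. Suppose now that $b\le C$ with $C\ge0$. For the stopped solutions, $e^{-Ct}|X_t|$ is a nonnegative supermartingale given $X_0$. Hence the exit times tend to infinity in probability, and (F4) gives existence. \qed

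\subsection{Convergence of locally regulated populations}

In the model of \cite{EKLRT}, an individual at $x$ gives birth at a rate $\lambda(x,\rho_\lambda*\mu(x))$. The offspring is dispersed, and establishes at $y$ with probability $r(y,\rho_r*\mu(y))$. The death rate is adjusted through a third function $F(x,\rho_F*\mu(x))$. Dispersal is described by a uniformly elliptic operator $\mathcal B=\frac12\Tr(\mathbf C D^2)+\vec b\cdot D$. Individuals have mass $1/N$ and time is accelerated by a factor $\theta_N$.

When $\theta_N/N\to\alpha_0>0$, it is proved in \cite{EKLRT}, under the standing assumptions of that paper, that the rescaled processes are tight. Every limit point solves \eqref{MP} with
\[
A_\mu\phi+b\phi=\lambda\,\mathcal B(r\phi)+F\phi,\qquad\gamma=\alpha_0\lambda r,
\]
where $\lambda$, $r$ and $F$ are now viewed as functions of $(x,\mu)$.

\begin{Corollary}
In this setting, assume that the coefficients of $\mathcal B$ are in $C_b^\infty$ and that the kernels are nonnegative Schwartz functions. Assume that $\lambda(x,z)$ and $r(x,z)$ satisfy \eqref{Phi} and are bounded away from $0$ on each set $\R^d\times[0,R]$, and that $F(x,z)$ is bounded on these sets. If the initial states converge, then the whole sequence of rescaled processes converges in law.
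\end{Corollary}

\begin{proof}
Here $a=\frac12\lambda r\,\mathbf C$, $\beta=\lambda(r\vec b+\mathbf C\,Dr)$ and $b=\lambda\mathcal Br+F$. The gradient of $x\mapsto r(x,\rho_r*\mu(x))$ is a function of $x$, $\rho_r*\mu(x)$ and $D\rho_r*\mu(x)$ which satisfies \eqref{Phi}. So (H1) follows from Proposition \ref{prop.ex}(ii), while (H2) and (H3) are clear. By Theorem \ref{main} there is only one limit point.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates on the log-Laplace equation}\label{sec.LL}

It remains to prove Proposition \ref{prop.key}. In this section $C$ denotes constants which depend only on $A$. Let $S_\tau=e^{\tau A}$ and let $\mathsf p_\tau(x,y)$ be its kernel. We measure gradients in the metric of $A$, that is, $|\nabla\phi|^2=\sum_{i,j}a_0^{ij}\,\partial_i\phi\,\overline{\partial_j\phi}$.

We use two classical estimates. The first one is the Gaussian bound \cite[Chapter 9]{Fr}: for $\tau\le1$ and $i,j\le2$,
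\begin{equation}\label{gauss}
|D_x^iD_y^j\mathsf p_\tau(x,y)|\le C\tau^{-(d+i+j)/2}e^{-|x-y|^2/(C\tau)}.
\end{equation}
The second one holds because the Bakry--\'Emery curvature of $A$ is bounded from below \cite[Chapter 2]{Wa}: for some $K\ge1$,
\begin{equation}\label{BE}
|\nabla S_\tau\phi|\le e^{K\tau}S_\tau|\nabla\phi|.
\end{equation}
It is valid for complex $\phi$, since it comes from a representation of $\nabla S_\tau\phi$ by a real linear transport of $\nabla\phi$.

\subsection{The invariant sets}

Let $\eta\in(0,1)$ be a small constant, to be fixed in Lemma \ref{lem.step}, and let $L_*=\min(\eta^2/4,1/(45K))$. Up to and including that lemma, $C$ does not depend on $\eta$. We write $v^\tau=S_\tau v$ and
\[
g_\ell(z)=\Rea z-\ell|z|^2,\qquad n_{L,\ell}(\tau)=\eta\,L^{-1/4}(\tau+\ell)^{-1/4}.
\]

\begin{Definition}
For $0<L\le L_*$ and $\ell>0$, $\Cc(L,\ell)$ is the set of bounded continuous $v:\R^d\to\mathbb C$ such that, everywhere on $\R^d$,
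\begin{itemize}
\item[(C1)] $2\ell|v|^2\le\Rea v$;
\item[(C2)] $g_\ell(v^L)\ge1/L$;
\item[(C3)] $|\nabla v^\tau|\le n_{L,\ell}(\tau)\,g_\ell(v^\tau)$ for all $\tau\in(0,L]$.
\end{itemize}
\end{Definition}

Condition (C3) is the usual description of H\"older regularity through the heat extension, with $\Rea v^\tau$ as the local unit of size. The term $-\ell|z|^2$ records the real part created by branching.

The function $g_\ell$ is concave, so that $g_\ell(S_\tau\phi)\ge S_\tau g_\ell(\phi)$. Condition (C1) says that $v$ takes its values in a disc, and so it also holds for $v^\tau$. Hence
\begin{equation}\label{comp}
\tfrac12\Rea v^\tau\le g_\ell(v^\tau)\le\Rea v^\tau\le|v^\tau|\le1/(2\ell).
\end{equation}
If $\Cc(L,\ell)$ is not empty, then \eqref{comp} and (C2) give $\ell\le L/2$, and therefore
\begin{equation}\label{nlow}
n_{L,\ell}(\tau)\ge\eta/(2\sqrt L)\ge1\qquad\text{for }\tau\le L.
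\end{equation}
Letting $\tau\to0$ in (C3) shows that $v$ is Lipschitz. Finally, $\Cc(L,\ell)$ is closed under uniform convergence.

\begin{Lemma}\label{lem.osc}
Let $\eta$ be small and $v\in\Cc(L,\ell)$. Set $n=n_{L,\ell}$ and $\varepsilon(\tau)=\sqrt\tau\,n(\tau)$, so that $\varepsilon\le\eta$ on $(0,L]$. Then, for $\tau\in(0,L]$ and $\sigma\in[0,\tau]$,
\begin{equation}\label{osc}
|v^\sigma(y)-v^\tau(x)|\le C\varepsilon(\tau)\,e^{2|x-y|/\sqrt\tau}\,\Rea v^\tau(x).
\end{equation}
In particular, $\Rea v^\sigma\ge(1-C\eta)/L\ge1/(2L)$ for $\sigma\in[0,L]$.
\end{Lemma}

\begin{proof}
Let $P^\tau=\Rea v^\tau$. By (C3), $|\nabla P^\tau|\le|\nabla v^\tau|\le n(\tau)P^\tau$. We integrate along the segment from $x$ to $y$. If $C\eta\le1$, we get
\begin{equation}\label{harn}
P^\tau(y)\le e^{|x-y|/\sqrt\tau}P^\tau(x),\qquad
|v^\tau(y)-v^\tau(x)|\le C\varepsilon(\tau)e^{2|x-y|/\sqrt\tau}P^\tau(x).
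\end{equation}
We use the first inequality at scale $\tau/2$, with $x$ and $y$ exchanged. By Jensen's inequality and \eqref{gauss}, it gives $P^\tau=S_{\tau/2}P^{\tau/2}\ge P^{\tau/2}/C$. Since
\[
\partial_\tau v^\tau(x)=\int_{\R^d}A_x\mathsf p_{\tau/2}(x,y)\,\big(v^{\tau/2}(y)-v^{\tau/2}(x)\big)\,dy
\]
and $\varepsilon$ is increasing, we deduce from \eqref{gauss} and \eqref{harn} that $|\partial_\tau v^\tau|\le C\tau^{-1}\varepsilon(\tau)P^\tau$.

The function $\sigma^{-1/4}\varepsilon(\sigma)$ is also increasing, so $\int_0^\tau\varepsilon(\sigma)\,d\sigma/\sigma\le4\varepsilon(\tau)$. By Gronwall's lemma, $|v^\sigma-v^\tau|\le C\varepsilon(\tau)P^\tau$ at each point. Together with \eqref{harn}, this proves \eqref{osc}. The last assertion follows from (C2) by taking $\tau=L$ and $y=x$.
\end{proof}

\subsection{The splitting scheme}

We now prove \eqref{step}. Recall that $R_hv=v/(1+hv)$.

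\begin{Lemma}\label{lem.step}
If $\eta$ is small enough, then $S_hR_h\Cc(L,\ell)\subset\Cc(L_h,\ell_h)$ whenever $L_h\le L_*$ and $h\le h_0$. The threshold $h_0>0$ is uniform for $(L,\ell)$ in compact subsets of $(0,L_*]\times(0,\infty)$.
\end{Lemma}

\begin{proof}
Let $v\in\Cc(L,\ell)$, $n=n_{L,\ell}$ and $\tilde v=R_hv$.

\emph{Step 1: branching.} We have $\Rea(1/\tilde v)=\Rea(1/v)+h\ge2\ell_h$, so that $\tilde v$ satisfies (C1) with $\ell_h$. Fix $\tau\in(0,L]$, and write $V=v^\tau$, $P=\Rea V$, $g=g_\ell(V)$ and $\tilde V=S_\tau\tilde v$. Let $E=S_\tau(v^2)-V^2$. Then
\[
E(x)=\int\mathsf p_\tau(x,y)(v(y)-V(x))^2dy,\qquad\nabla E(x)=\int\nabla_x\mathsf p_\tau(x,y)(v(y)-V(x))^2dy.
\]
By \eqref{gauss} and \eqref{osc},
\begin{equation}\label{var}
|E|\le C\eta^2P^2,\qquad|\nabla E|\le C\eta\,n(\tau)P^2.
\end{equation}

We have $\tilde v=v-hv^2+O(h^2)$ in the Lipschitz norm. So $\tilde V=V-h(V^2+E)+O(h^2)$ in $C^1_b$, uniformly in $\tau$ and $v$, and locally uniformly in $(L,\ell)$. As $\Rea(V^2)=2P^2-|V|^2$, a direct computation gives
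\begin{align*}
g_{\ell_h}(\tilde V)&=(1-2hP)g+\tfrac9{10}h|V|^2-h\Rea E+2h\ell\Rea(\bar VE)+O(h^2),\\
\nabla\tilde V&=(1-2hV)\nabla V-h\nabla E+O(h^2).
\end{align*}
Here $2\ell|V|\le1$ and $|1-2hV|=1-2hP+O(h^2)$. Moreover $|V|\ge1/(2L)$ and $n\ge1$, so the remainders can be absorbed. Using \eqref{var} and (C3), we obtain for small $\eta$ and then small $h$
\begin{align}
g_{\ell_h}(\tilde V)&\ge(1-2hP)g+\tfrac78h|V|^2,\label{b1}\\
|\nabla\tilde V|&\le n(\tau)\big[(1-2hP)g+\tfrac1{16}h|V|^2\big]\le n(\tau)\big[g_{\ell_h}(\tilde V)-\tfrac{13}{16}h|V|^2\big].\notag
\end{align}
By Lemma \ref{lem.osc}, $|V|^2\ge(1-C\eta)g/L$. Also $g_{\ell_h}(\tilde V)=g+O(h)$. Reducing $\eta$ and $h$ once more, we get
\begin{equation}\label{b2}
|\nabla S_\tau\tilde v|\le\Big(1-\frac{3h}{4L}\Big)\,n(\tau)\,g_{\ell_h}(S_\tau\tilde v),\qquad0<\tau\le L.
\end{equation}
This fixes $\eta$.

Next we take $\tau=L$ in \eqref{b1}. Since $-2Pg+\frac78P^2\ge-\frac87g^2$, we find $g_{\ell_h}(\tilde V)\ge g-\frac87hg^2$. For small $h$ the right-hand side increases with $g\in[1/L,1/(2\ell)]$. As $\frac87<\frac54$, we conclude that
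\begin{equation}\label{b3}
g_{\ell_h}(S_L\tilde v)\ge1/L_h.
\end{equation}

\emph{Step 2: motion.} Let $w=S_h\tilde v$. It satisfies (C1) with $\ell_h$, by convexity of the disc. Since $w^{L_h}=S_{9h/4}S_L\tilde v$, it satisfies (C2) by \eqref{b3} and the concavity of $g_{\ell_h}$.

Let $\tau\le L_h$ and $\sigma=\min(\tau+h,L)$. Then $w^\tau=S_{\tau+h-\sigma}S_\sigma\tilde v$ with $0\le\tau+h-\sigma\le9h/4$. By \eqref{BE}, \eqref{b2} and concavity,
\[
|\nabla w^\tau|\le e^{9Kh/4}\Big(1-\frac{3h}{4L}\Big)n(\sigma)\,g_{\ell_h}(w^\tau)\le e^{-7h/(10L)}\,n(\sigma)\,g_{\ell_h}(w^\tau),
\]
where we used $45KL\le1$. On the other hand, $(\tau+\ell_h)/(\sigma+\ell)\le1+\frac{27h}{20L}$ for both possible values of $\sigma$. Hence
\[
\frac{n_{L_h,\ell_h}(\tau)}{n(\sigma)}\ge\Big(1+\frac{5h}{4L}\Big)^{-1/4}\Big(1+\frac{27h}{20L}\Big)^{-1/4}\ge1-\frac{13h}{20L}.
\]
As $\frac{13}{20}<\frac7{10}$, (C3) holds for $w$ when $h$ is small.
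\end{proof}

\begin{Corollary}\label{cor.flow}
If $v\in\Cc(L,\ell)$ and $L_t\le L_*$, then \eqref{LL} has a solution on $[0,t]$ and $v_t\in\Cc(L_t,\ell_t)$.
\end{Corollary}

\begin{proof}
The semigroup $S$ is strongly continuous on bounded uniformly continuous functions. Let $N:\mathbb C\to\mathbb C$ be globally Lipschitz, with $N(z)=z^2$ for $|z|\le1/(2\ell)$. Let $v_s$ be the mild solution of $\partial_sv_s=Av_s-N(v_s)$ starting from $v$.

Let $h=t/J$ with $J$ large. By Lemma \ref{lem.step}, $v^{(j)}=(S_hR_h)^jv$ belongs to $\Cc(L_{jh},\ell_{jh})$ for $j\le J$. In particular $|v^{(j)}|\le1/(2\ell)$, and so
\[
v^{(j)}=S_{jh}v-h\sum_{i<j}S_{(j-i)h}N(v^{(i)})+O(h).
\]
The functions $v_{jh}$ satisfy the same relation up to an error $o(1)$, because the sum is then a Riemann sum. By the discrete Gronwall lemma, $v^{(J)}\to v_t$ uniformly. Hence $v_t\in\Cc(L_t,\ell_t)$. The same holds at all earlier times, so $N(v_s)=v_s^2$.
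\end{proof}

\subsection{Higher order derivatives}

By parabolic regularity, $v_t$ is smooth for $t>0$. We need bounds on its derivatives in terms of its real part.

\begin{Lemma}\label{lem.high}
In the setting of Corollary \ref{cor.flow}, for $t>0$ and $j=1,2,3$,
\[
|D^jv_t|\le Ct^{-(j-1)/2}\,n_{L_t,\ell_t}(0)\,\Rea v_t.
\]
\end{Lemma}

\begin{proof}
Fix $x$ and let $\mathcal Q=[t/2,t]\times B(x,\sqrt t)$. For $s\in[t/2,t]$ we have $|v_s|\le1/(2\ell_s)\le10/t$. We rescale $\mathcal Q$ parabolically to unit size. Then $tv_s$ becomes a bounded solution of a semilinear equation with uniformly smooth coefficients, so its derivatives are bounded in the interior. The gradient $Dv_s$ solves a linear system with principal part $\partial_s-A$ and with bounded, uniformly smooth lower order coefficients. Interior Schauder estimates give
\[
|D^jv_t(x)|\le Ct^{-(j-1)/2}\sup_{\mathcal Q}|Dv|.
\]
By (C3), $|Dv_s|\le Cn_{L_s,\ell_s}(0)\Rea v_s\le Cn_{L_t,\ell_t}(0)\Rea v_s$ on $\mathcal Q$.

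It remains to compare real parts. Let $(s,y)\in\mathcal Q$. Since $t/2\le L_s$, we can apply \eqref{osc} to $v_s$ with $\tau=t/2$, first with $\sigma=0$ and then with $\sigma=t-s$. This gives $\Rea v_s(y)\le CS_{t-s}(\Rea v_s)(x)$. Finally, on $[t/2,t]$,
\[
(\partial_s-A)\Rea v_s\ge-(\Rea v_s)^2\ge-\tfrac{10}t\Rea v_s.
\]
So $S_{t-s}(\Rea v_s)\le e^5\Rea v_t$, which completes the proof.
\end{proof}

Lemma \ref{lem.osc}, Corollary \ref{cor.flow} and Lemma \ref{lem.high} prove the first assertions of Proposition \ref{prop.key}, up to and including (i).

\subsection{Complex perturbations}

\begin{proof}[Proof of Proposition \ref{prop.key}(ii)]
To lighten the notation we write $v$, $L$, $\ell$ for $v_t$, $L_t$, $\ell_t$. Thus $v\in\Cc(L,\ell)$, $t\le L$ and $t\le10\ell$. Let $\ell'=t/100\le\ell/10$, $n=n_{L,\ell}$ and $n'=n_{L,\ell'}\ge n$. For $\tau\in[0,L]$ we set
\[
V=v^\tau,\qquad P=\Rea V,\qquad W=S_\tau w,\qquad V'=V+\zeta W.
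\]
Note that $|\zeta|\le c_*t^{3/4}\ell^{1/4}\le6c_*\ell$.

In both cases below we will check that $|\zeta W|\le P/4$. This implies $2\ell'|V'|^2\le\frac5{32}P\le\Rea V'$, which for $\tau=0$ is (C1). It also implies
\begin{equation}\label{gain}
g_{\ell'}(V')\ge g_\ell(V)+\tfrac\ell2|V|^2-|\zeta W|.
\end{equation}

\emph{Case 1: $w=\psi v^2$.} By \eqref{osc},
\[
|w(y)-\psi(x)V(x)^2|\le C\big(\sqrt\tau+\varepsilon(\tau)\big)\,e^{C|x-y|/\sqrt\tau}\,|V(x)|^2.
\]
With \eqref{gauss} and \eqref{nlow}, this gives $|W|\le C|V|^2$ and $|\nabla W|\le Cn|V|^2$. For small $c_*$ we therefore have $|\zeta W|\le\frac\ell4|V|^2\le P/8$ and $|\zeta\nabla W|\le\frac\ell4n|V|^2$. By \eqref{gain},
\[
g_{\ell'}(V')\ge g_\ell(V)+\tfrac\ell4|V|^2,\qquad|\nabla V'|\le n\big(g_\ell(V)+\tfrac\ell4|V|^2\big)\le n'g_{\ell'}(V').
\]
This proves (C2) and (C3).

\emph{Case 2: $w=\psi\,\partial^\alpha v$.} We claim that
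\begin{equation}\label{W}
|W|\le C(\tau+t)^{-1/2}n(\tau)P,\qquad|\nabla W|\le C(\tau+t)^{-1}n(\tau)P.
\end{equation}
If $\tau\le t$, this follows from Lemma \ref{lem.high} and \eqref{BE}, since $n(0)\le Cn(\tau)$. If $\tau\ge t$, we integrate by parts. For any constant $z$,
\[
W(x)=(-1)^{|\alpha|}\int\partial_y^\alpha\big(\mathsf p_\tau(x,y)\psi(y)\big)\,(v(y)-z)\,dy,
\]
and the same holds for $\nabla W$ with $\nabla_x\mathsf p_\tau$ in place of $\mathsf p_\tau$. We choose $z=V(x)$, and \eqref{W} follows from \eqref{gauss} and \eqref{osc}.

Let $\varrho=|\zeta|/(\tau+t)$. This number need not be small when $t\ll\ell$. By \eqref{W}, $|\zeta W|\le\delta P$ with $\delta=C\varrho\sqrt{\tau+t}\,n(\tau)$. We have two bounds on $\delta$. First, $\tau+t\le\min(2L,10(\tau+\ell))$, so that $\delta\le C\varrho$. Second,
\[
\delta\le Cc_*\,t^{3/4}\ell^{1/4}\cdot t^{-1/2}\cdot L^{-1/4}\ell^{-1/4}=Cc_*(t/L)^{1/4}\le\tfrac14
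\]
if $c_*$ is small.

For $\tau=L$ we have $P\ge1/L$, and so $|\zeta W|\le Cc_*\ell P/L\le\frac\ell2|V|^2$. Thus (C2) follows from \eqref{gain}.

For general $\tau$, \eqref{gain} and \eqref{comp} give $g_{\ell'}(V')\ge(1-2\delta)g_\ell(V)$. Hence, by \eqref{W} and the two bounds on $\delta$,
\begin{equation}\label{loss}
|\nabla V'|\le(1+C\varrho)\,n\,g_\ell(V)\le(1+C\varrho)(1+4\delta)\,n\,g_{\ell'}(V')\le(1+C'\varrho)\,n\,g_{\ell'}(V').
\end{equation}
Set $q=\ell/(\tau+t)$. The bounds on $\zeta$ give $\varrho\le c_*q^{1/4}$ and $\varrho\le6c_*q$. On the other hand,
\[
\frac{n'(\tau)}{n(\tau)}=\Big(1+\frac{\ell-\ell'}{\tau+\ell'}\Big)^{1/4}\ge\big(1+\tfrac9{10}q\big)^{1/4}\ge1+C^{-1}\min(q,q^{1/4}).
\]
So $(1+C'\varrho)n\le n'$ if $c_*$ is small, and \eqref{loss} gives (C3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.key}(iii)]
Let $\ell'=(1/\ell+1/\ell^k)^{-1}$. By the Cauchy--Schwarz inequality, $\ell'|z+z'|^2\le\ell|z|^2+\ell^k|z'|^2$. Since $2\ell^k|k|^2\le\kappa=\Rea k$, the function $v+k$ satisfies (C1) with $\ell'$. Moreover,
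\[
g_{\ell'}(v^\tau+k^\tau)\ge g_\ell(v^\tau)+\kappa/2.
\]
This gives (C2) both when $L'=L$ and when $L'=2/\kappa$. In particular $\ell'\le L'/2$, and \eqref{nlow} holds for $(L',\ell')$.

Let $\tau\le L'$. We have $n_{L,\ell}(\tau)\le n_{L',\ell'}(\tau)$. If $C_*$ is large enough, \eqref{BE} and the assumption give
\[
|\nabla k^\tau|\le C\|D\varphi\|_\infty\le\frac\eta{2\sqrt{L'}}\cdot\frac\kappa2\le n_{L',\ell'}(\tau)\,\frac\kappa2.
\]
Adding this to (C3) for $v$ gives (C3) for $v+k$. When $L'=2/\kappa$, the same argument without $v$ shows that $k\in\Cc(L',\ell^k)$.
\end{proof}

The last display explains the exponent in \eqref{gev}. A Fourier mode of size $\xi$ fits into our sets once it is given a real part of size $\xi^{2/3}$, and on $\M_M$ this costs a factor $e^{C\xi^{2/3}}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Functions on $\M$}

Throughout the appendix, $\chi$ is a Gevrey cutoff of order $4/3$, equal to $1$ on $[-1,1]$. Its Fourier transform is $O(e^{-c|\xi|^{3/4}})$.

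\subsection{Freezing the coefficients}

\begin{proof}[Proof of Lemma \ref{lem.freeze}]
Take a representation \eqref{rep} of $f$ on $\M_{|\mu_0|+1}$ and let $\delta\in(0,1)$. Choose $R\ge1$ so that $\Omega'=\{\omega:\|\varphi_\omega\|_1\le R\}$ satisfies $\nu(\Omega\setminus\Omega')\le\delta$. Set $q_\delta(z)=(e^{iz}-1)\chi(z/\delta)$ and
\[
f_1(x,\mu)=\Rea\Big[\int_{\Omega'}\psi_\omega(x)e^{i\la\mu_0,\varphi_\omega\ra}q_\delta\big(\la\mu-\mu_0,\varphi_\omega\ra\big)d\nu+\int_{\Omega\setminus\Omega'}\psi_\omega(x)\big(e^{i\la\mu,\varphi_\omega\ra}-e^{i\la\mu_0,\varphi_\omega\ra}\big)d\nu\Big].
\]
Then $f_1=f-f(\cdot,\mu_0)$ on the set $\{\mu:\sup_{\|\varphi\|_1\le R}|\la\mu-\mu_0,\varphi\ra|<\delta\}$. This set is open, because the bounded Lipschitz distance metrizes weak convergence.

The Fourier transform of $q_\delta$ is $\delta\hat\chi(\delta(\xi-1))-\delta\hat\chi(\delta\xi)$. Its $L^1$ norm is at most $C\delta$, and it decays like $e^{-c|\delta\xi|^{3/4}}$. By Fourier inversion, the first integral has a representation on $\M$ with frequencies $\xi\varphi_\omega$ and mass at most $C\delta\nu(\Omega)$. Condition \eqref{gev} holds for it because $\|\varphi_\omega\|_1\le R$ on $\Omega'$ and $3/4>2/3$. The second integral has a representation of mass at most $2\delta$. Taking the real part does not increase the mass, so it suffices to choose $\delta$ small.
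\end{proof}

\subsection{Functions of smoothed densities}

\begin{proof}[Proof of Proposition \ref{prop.ex}]
Smoothness in $x$ is clear. Fix $M$; we may assume $s>1$. For $\mu\in\M_M$ the arguments $z$ of $\Phi$ remain in a bounded set. We cut $\Phi$ off outside this set and expand it in a Fourier series in $z$. On this set,
\begin{equation}\label{FS}
\Phi(x,z)=\sum_\xi\Phi_\xi(x)e^{i\xi\cdot z},\qquad\|\Phi_\xi\|_2\le Ce^{-c|\xi|^{1/s}},
\end{equation}
where $\xi$ runs over a lattice. Since $1/s>2/3$, this proves (i).

For (ii), let $K$ be one of the kernels, $\xi\in\R$ and $R=1+|\xi|$. By \eqref{FS}, it is enough to represent $e^{i\xi K\mu(x)}$ on $\M_M$ in such a way that the integral in \eqref{gev} is at most $\exp(C_\Lambda R^{2/3})$. The difficulty is that the frequency $\xi K(x,\cdot)$ depends on $x$.

\emph{Step 1: removing the dependence on the unit cell of $x$.} Consider the rectangle $\{|\Rea\zeta|<\sqrt R,\ |\Ima\zeta|<2R\}$. Let $\pi_0$ be its harmonic measure seen from $0$, and let $\varpi\,\pi_0$ be its harmonic measure seen from $i\xi$. Harnack's inequality along a chain of $O(\sqrt R)$ discs gives $\varpi\le e^{C\sqrt R}$.

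Let $(\zeta_j)_{j\in\Z^d}$ be independent with law $\pi_0$, and set
\[
k_u(y)=\sum_j\zeta_jK(j+u,y),\qquad u\in[-2,2]^d.
\]
By the decay of $K$, we have $\|\partial_u^\alpha k_u\|_1\le C_\alpha R$ and $\|\Rea k_u\|_1\le C\sqrt R$. The mean value property gives $\E[e^{c\zeta_j}]=1$ and $\E[\varpi(\zeta_j)e^{c\zeta_j}]=e^{i\xi c}$ for every constant $c$. By independence,
\[
e^{i\xi K\mu(j+u)}=\E\big[\varpi(\zeta_j)\,e^{\la\mu,k_u\ra}\big].
\]

\emph{Step 2: removing the dependence on $u$.} Let $\vartheta\in C_c^\infty((-1,1)^d)$ satisfy $\sum_j\vartheta(\cdot-j)=1$. Let $\chi_0\in C_c^\infty((-2,2)^d)$ be equal to $1$ on $[-1,1]^d$. Let $G$ be the kernel of $(1-\Delta)^{-m}$, where $2m>d+2$, so that $G\in C_b^2$. Then
\[
e^{i\xi K\mu(x)}=\E\int_{[-2,2]^d}\Big[\sum_j\vartheta(x-j)\,\varpi(\zeta_j)\,G(x-j-u)\Big]\,(1-\Delta_u)^m\big(\chi_0(u)e^{\la\mu,k_u\ra}\big)\,du.
\]
The bracket does not depend on $\mu$, and its $C^2_b$ norm is at most $Ce^{C\sqrt R}$. The other factor does not depend on $x$.

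\emph{Step 3: passing to real frequencies.} That factor is a finite sum, with bounded coefficients, of products of $e^{i\la\mu,\Ima k_u\ra}$ with at most $2m+1$ terms of the form
\[
CR\,\la\mu,\varphi\ra\qquad\text{or}\qquad e^{C\sqrt R\,\la\mu,\varphi\ra},
\]
where $\varphi$ is real and $\|\varphi\|_1\le1$. On $\M_M$ we may multiply each such term by $\chi(\la\mu,\varphi\ra/M)$. It then becomes a compactly supported Gevrey function of $\la\mu,\varphi\ra$, whose Fourier transform at $\varsigma$ is bounded by $Ce^{C\sqrt R}e^{-c|\varsigma|^{3/4}}$.

Fourier inversion now gives a representation with frequencies $\Ima k_u+\sum_l\varsigma_l\varphi_l$. Their $C_b^1$ norms are at most $CR+\sum_l|\varsigma_l|$, and the required bound follows.
\end{proof}

\end{document}
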